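\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tH}{\widetilde H}

\title{Physical blowups in heterogeneous mean-field neural networks with state-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the firing rate of an integrate-and-fire network feeds back on the noise received by its neurons, it can blow up in the mean-field limit. Papadopoulos and Taillefumier proved that the physical continuation through blowups exists, is unique, and is the limit of buffered dynamics. Their result concerns identical neurons with constant coefficients and nonexplosive data. We prove it for heterogeneous populations with voltage-dependent drift and noise, including leaky and conductance-based neurons, started from any voltage distribution. Our main estimate bounds the distance from an arbitrary time change to the physical one by a constant times its residual in the fixed-point equation. This yields the sharp rate $\delta$ for buffered dynamics, the rate $\sqrt\delta$ for transmission delays of mean $\delta$, and the rate $K^{-1/2}$ for networks of $K$ neurons with finitely many types. All three rates hold through blowups. We require bounded densities for the times at which neurons leave the refractory state, and we show that uniqueness can fail without this requirement.
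\end{abstract}

\section{Introduction}

\subsection{Background}

An integrate-and-fire neuron is described by the distance $x>0$ from its voltage to a threshold. It spikes when $x$ reaches zero, stays inactive for a refractory period, and restarts from a value $\Lambda>0$. In a large network, each neuron feels the others through the population firing rate $f$. The resulting McKean--Vlasov equation can blow up in finite time~\cite{CCP}, which reflects the simultaneous spiking of a positive fraction of the network. For feedback acting on the drift alone, a physical continuation past blowups was constructed in~\cite{DIRT}.

If spikes arrive in a Poissonian manner, $f$ also enters the diffusion coefficient. A change of time then stretches each blowup into an interval on which the equation is uniformly parabolic. This idea was introduced independently in~\cite{TW,ST} and in~\cite{DZ}, with different rules for ending a blowup. Papadopoulos and Taillefumier~\cite{PT} studied the delayed Poissonian mean-field (dPMF) equation
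\begin{equation}\label{eq:dPMF}
\partial_tp=(\nu_1+\lambda_1f)\partial_xp+\tfrac12(\nu_2+\lambda_2f)\partial_x^2p+(f*p_\epsilon)\,\delta_\Lambda,\qquad p(t,0)=0,
\end{equation}
where $p_\epsilon$ is a smooth refractory density supported in $[\epsilon,\infty)$. For nonexplosive data, they proved that a fixed-point equation involving a running supremum determines a unique global time change. They also proved, by compactness, that this time change is the limit as $\delta\downarrow0$ of dynamics in which a buffer caps the rate of interaction at $1/\delta$.

\subsection{Motivation}

The analysis in~\cite{PT} rests on the fact that the single clock $\sigma=\nu_2t+\lambda_2\int_0^tf$ turns every neuron into a Brownian motion with drift. Perturbing the time change then amounts to shifting a boundary. This fails in two common modeling situations. If synapses act through conductances, the recurrent noise depends on the voltage in a different way from the external noise, and no clock removes $f$ from the diffusion coefficient. If the neurons differ in their sensitivity to the two sources of noise, they do not share a clock even at the threshold.

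The closest other works do not cover these situations. In~\cite{DZ} a linear leak is allowed, but the noise does not depend on the voltage and blowups end by the other rule. In~\cite{DPSZ,DTXZ} the noise does not depend on the activity. A convergence rate for smoothed feedback is given in~\cite{HPRRS}, for drift feedback and before the first explosion. We treat both situations at once, with estimates that remain valid through blowups.

\subsection{Results}

\begin{definition}\label{def:model}
Neurons have a type $\alpha$ with law $\pi$ on a measurable space. The following data depend measurably on $\alpha$:
\begin{itemize}
\item generators $L_j^\alpha=\frac12a_j^\alpha(x)\partial_x^2+b_j^\alpha(x)\partial_x$ for the external ($j=0$) and recurrent ($j=1$) inputs;
\item a reset value $\Lambda^\alpha$ and the distribution function $P^\alpha$ of the refractory period;
\item a measure $q_0^\alpha$ on $(0,\infty)$ for the initially active neurons, and the probability $R_0^\alpha(t)$ of being initially inactive and released by time $t$, with $R_0^\alpha(0)=0$ and $q_0^\alpha((0,\infty))+R_0^\alpha(\infty)=1$.
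\end{itemize}
We assume the following, uniformly in $\alpha$.
\begin{itemize}
\item[(A)] The functions $\sqrt{a_j^\alpha}$ and $b_j^\alpha$ are smooth on $[0,\infty)$ and bounded at $0$, and each of their derivatives is bounded. Moreover $a_j^\alpha\ge c>0$, and $\Lambda^\alpha$ lies in a compact subset of $(0,\infty)$.
\item[(B)] The functions $P^\alpha$ and $R_0^\alpha$ are Lipschitz on bounded subsets of $[0,\infty)$. An atom $P^\alpha(0)>0$ is allowed.
\end{itemize}
The mean-field equation is
\begin{equation}\label{eq:PDE}
\partial_tp^\alpha=(L_0^\alpha+fL_1^\alpha)^*p^\alpha+\big((R_0^\alpha)'+f^\alpha*\dd P^\alpha\big)\delta_{\Lambda^\alpha},\qquad p^\alpha(t,0)=0,
\end{equation}
where $f^\alpha$ is the flux of $p^\alpha$ through zero and $f=\int f^\alpha\,\pi(\dd\alpha)$.
\end{definition}

Equation \eqref{eq:dPMF} is the case of one type with $(a_0,a_1,b_0,b_1)=(\nu_2,\lambda_2,-\nu_1,-\lambda_1)$. The Lipschitz bound on $R_0$ is also used in the contraction argument of~\cite{PT}. Assumption (A) covers leaky neurons, for which $b_0$ is affine. It also covers conductance-based neurons, for which $b_1=-\lambda_1(x+E)$ and $a_1=\lambda_2(x+E)^2$ with $E>0$. Nothing is assumed on $q_0^\alpha$.

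Fix $\nu,\lambda>0$ such that
\begin{equation}\label{eq:clock}
\lambda\,a_0^\alpha(0)\ge\nu\,a_1^\alpha(0)\quad\text{for all }\alpha .
\end{equation}
For \eqref{eq:dPMF}, take $(\nu,\lambda)=(\nu_2,\lambda_2)$.

\begin{definition}\label{def:FP}
Let $\cI$ be the set of Lipschitz functions $\Psi$ on $[0,\infty)$ with $\Psi(0)=0$ and $0\le\Psi'\le1/\nu$. For $\Psi\in\cI$, put $Z(\sigma)=(\sigma-\nu\Psi(\sigma))/\lambda$. Let $H^\alpha(\sigma,r,x)$ be the probability that the diffusion with generator $\Psi'L_0^\alpha+Z'L_1^\alpha$, started from $x$ at time $r$, hits zero by time $\sigma$. The expected numbers of spikes and of releases solve
\begin{subequations}\label{eq:renew}
\begin{align}
G^\alpha(\sigma)&=\int H^\alpha(\sigma,0,x)\,q_0^\alpha(\dd x)+\int_0^\sigma H^\alpha(\sigma,r,\Lambda^\alpha)\,\dd R^\alpha(r),\label{eq:renewG}\\
R^\alpha(\sigma)&=R_0^\alpha(\Psi(\sigma))+\int_0^\sigma P^\alpha\big(\Psi(\sigma)-\Psi(\tau)\big)\,\dd G^\alpha(\tau).\label{eq:renewR}
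\end{align}
\end{subequations}
Set $G[\Psi]=\int G^\alpha\,\pi(\dd\alpha)$. For $\delta\ge0$ and $\bar\delta=\delta/(\lambda+\nu\delta)$, set
\[
\cF_\delta[\Psi](\sigma)=\bar\delta\sigma+\sup_{0\le\tau\le\sigma}\Big(\frac{\tau-\lambda G[\Psi](\tau)}{\nu}-\bar\delta\tau\Big).
\]
A fixed point of $\cF_0$ is a \emph{physical solution}. A fixed point of $\cF_\delta$ with $\delta>0$ is a \emph{$\delta$-buffered solution}.
\end{definition}

For \eqref{eq:dPMF}, these are the fixed-point problems of~\cite{PT}. We write $\|\cdot\|_S$ for the supremum norm on $[0,S]$.

\begin{theorem}\label{th:main}
Assume (A) and (B). For every $\delta\ge0$, the map $\cF_\delta$ has a unique fixed point $\Psi^\delta$ in $\cI$. For every $S>0$ there is a constant $C_S$, independent of $\delta$ and of the measures $q_0^\alpha$, such that
\begin{equation}\label{eq:main}
\|\Psi-\Psi^\delta\|_S\le C_S\,\|\Psi-\cF_\delta[\Psi]\|_S\qquad\text{for all }\Psi\in\cI .
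\end{equation}
If $\sup_\alpha P^\alpha(0)<1$, then $\Psi^\delta(\sigma)\to\infty$ as $\sigma\to\infty$, so the solution is global in the original time.
\end{theorem}

Estimate \eqref{eq:main} shows that three different approximations select the same continuation through blowups.

\begin{theorem}\label{th:rates}
Assume (A) and (B), and let $S>0$.
\begin{enumerate}
\item[(i)] $\|\Psi^\delta-\Psi^0\|_S\le C\delta$. If $\Psi^0$ is constant on a subinterval of $[0,S]$ of length $\ell$, that is, if a full blowup occurs, then also $\|\Psi^\delta-\Psi^0\|_S\ge\ell\bar\delta/2$.
\item[(ii)] If $\Psi\in\cI$ satisfies $Z\le G[\Psi]$ on $[0,S]$, then
\[
\|\Psi-\Psi^0\|_S\le C\Big(\int_0^S(G[\Psi]-Z)\,\dd\Psi\Big)^{1/2}.
\]
In particular, transmission delays with any law of mean $\delta$ cause an error of at most $C\sqrt\delta$.
\item[(iii)] Suppose that there are finitely many types and that $P^\alpha(0)=0$. The time change $\Psi_K$ of the $K$-neuron network of Section~\ref{sec:network} satisfies $\E\|\Psi_K-\Psi^0\|_S\le CK^{-1/2}$. Here $C$ may depend on the initial law.
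\end{enumerate}
\end{theorem}

One would like to remove (B) as well, in particular to allow a fixed refractory period with an arbitrary firing history. This is not possible.

\begin{theorem}\label{th:nonuniq}
Take the coefficients of \eqref{eq:dPMF} with $\nu_1=\nu_2=\lambda_1=\lambda_2=\Lambda=1$, and let $\epsilon>0$. There are initial data $(q_0,R_0)$, with $R_0$ absolutely continuous and $\dd R_0$ carried by $(0,\epsilon)$, having the following property. For every refractory law supported in $[\epsilon,\infty)$, the equation $\Psi=\cF_0[\Psi]$ has at least two solutions on $[0,\epsilon/2]$.
\end{theorem}

Such an $R_0$ results from the fixed refractory period $\epsilon$ and the integrable past firing rate $R_0'(\cdot+\epsilon)$.

\begin{remark}
We do not treat the case $a_1^\alpha(0)=0$, which contains the classical model with drift feedback only, nor networks coupled through several distinct firing rates. In Theorem~\ref{th:nonuniq}, blowups accumulate at time zero. We do not know whether uniqueness can fail from a smooth $q_0$.
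\end{remark}

\subsection{Methodology and innovation}

The time change and the fixed-point formulation come from~\cite{TW,PT}. The proof of \eqref{eq:main} combines three observations.

First, we normalize the two generators so that their diffusion coefficients agree at the threshold. First-passage probabilities then turn out to be Lipschitz functions of $\Psi$, although the generator depends on $\Psi'$. The proof is an integration by parts in time. It produces the commutator of the two generators, as in the usual error analysis of splitting methods, and the work lies in controlling this commutator near the absorbing boundary.

Second, two solutions need only be compared at times when one of them attains its running supremum. At such a time, that solution has fired a mass at most $h/\lambda$ during the last $h$ units of time. This bound replaces every regularity assumption on the initial law.

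Third, condition \eqref{eq:clock} gives a favorable sign to the error caused by the absence of a common clock.

For finite networks, we condition on the history of spikes and not on the voltages. Similar conditioning is used for aggregation models~\cite{Sly}, and the martingales it produces are the product-limit martingales of survival analysis.

\subsection{Structure of the manuscript}

Section~\ref{sec:back} interprets the fixed-point problem and defines the network. Section~\ref{sec:TC} proves Theorem~\ref{th:main} from a set of first-passage estimates. Section~\ref{sec:valid} proves Theorem~\ref{th:rates}, and Section~\ref{sec:comp} proves Theorem~\ref{th:nonuniq}. Section~\ref{sec:proofs} establishes the first-passage estimates.

Constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $S$, $\nu$, $\lambda$ and the bounds in (A) and (B). We omit $\alpha$ when a type is fixed.

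\section{Background on heterogeneous Poisson--McKean--Vlasov dynamics}\label{sec:back}

This section relates Definition~\ref{def:FP} to the original time (Section~\ref{sec:meaning}) and to the particle system (Section~\ref{sec:network}).

\subsection{The time-changed problem}\label{sec:meaning}

At clock time $\sigma$, the original time is $\Psi(\sigma)$. The neurons have emitted $G(\sigma)$ spikes per neuron, of which $Z(\sigma)$ have been delivered. A neuron that spikes at $\tau$ and draws the refractory period $s$ restarts at the first $\sigma\ge\tau$ with $\Psi(\sigma)\ge\Psi(\tau)+s$. This describes the process whose expected counts solve \eqref{eq:renew}. We have
\begin{equation}\label{eq:excess}
\frac{\sigma-\lambda G(\sigma)}\nu=\Psi(\sigma)-\frac\lambda\nu\,(G-Z)(\sigma).
\end{equation}
By Skorokhod's reflection lemma, $\Psi=\cF_0[\Psi]$ means that $Z\le G$ and that $\Psi$ increases only where $Z=G$. For $\delta>0$, $\Psi=\cF_\delta[\Psi]$ means that $Z\le G$ and $Z'\le\Psi'/\delta$, with $Z'=\Psi'/\delta$ where $Z<G$. This is the buffer mechanism of~\cite{PT}. Both descriptions are invariant under reparametrization of the curve $(\Psi,Z)$, so the choice of $(\nu,\lambda)$ is immaterial.

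For a physical solution, put $\Phi(t)=\sup\{\sigma:\Psi(\sigma)\le t\}$ and $F=G\circ\Phi=Z\circ\Phi$. Let $q_\sigma$ be the law of the active neurons of a given type. For $\varphi\in C_c^\infty([0,\infty))$ with $\varphi(0)=0$, It\^o's formula gives
\[
\dd\langle q_\sigma,\varphi\rangle=\langle q_\sigma,L_0\varphi\rangle\,\dd\Psi+\langle q_\sigma,L_1\varphi\rangle\,\dd Z+\varphi(\Lambda)\,\dd R .
\]
Hence $p(t)=q_{\Phi(t)}$ solves \eqref{eq:PDE} weakly, with $f\,\dd t=\dd F$, on every interval where $F$ is continuous. Jumps of $F$ correspond to flat sections of $\Psi$, on which only the $L_1^\alpha$ act. If $P^\alpha(0)=0$ for all $\alpha$, no neuron restarts on a flat section, so every jump of $F$ has size at most one.

\subsection{Finite-size stochastic model}\label{sec:network}

Consider $K$ neurons with independent types and initial states, distributed as in Definition~\ref{def:model}. Between spikes, the active neurons follow independent diffusions with generators $L_0^\alpha$. Each spike makes its neuron refractory and adds one kick to a queue. Kicks are delivered one at a time and take no original time. A kick moves each active neuron independently, by running the diffusion $L_1^\alpha$ for a duration $1/K$, with coefficients continued as constants on $x<0$. The neurons found in $(-\infty,0]$ at the end of the kick spike.

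For \eqref{eq:dPMF}, a kick is a Gaussian displacement with mean $-\lambda_1/K$ and variance $\lambda_2/K$. This is the particle system of~\cite{PT} with kicks processed singly. We make no claim about other orders of delivery.

Let the clock $\sigma$ run at speed $\nu$ in the original time and advance by $\lambda/K$ during each kick. Let $\Psi_K(\sigma)$ be the original time, and let $KG_K(\sigma)$ be the number of spikes up to $\sigma$. The original time advances exactly when the queue is empty, so \eqref{eq:excess} gives
\begin{equation}\label{eq:PsiK}
\Psi_K(\sigma)=\frac1\nu\sup_{0\le\tau\le\sigma}\big(\tau-\lambda G_K(\tau)\big).
\end{equation}
In this clock, active neurons have generator $\Psi_K'L_0^\alpha+Z_K'L_1^\alpha$. The threshold is checked only on the closed set $\cO_K$ obtained by removing the open kick intervals.

\section{Physical solutions via time change}\label{sec:TC}

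We state the first-passage estimates in Section~\ref{sec:FPstate}, transfer them to the spike count in Section~\ref{sec:count}, and prove Theorem~\ref{th:main} in Section~\ref{sec:stab}.

\subsection{First-passage estimates}\label{sec:FPstate}

The following result is proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:H}
Fix a type. Let $H,H_1,H_2$ be the kernels associated with $\Psi,\Psi_1,\Psi_2\in\cI$. Let $0\le r<\sigma\le S$, $h=\sigma-r$, $x>0$ and $\beta=\|\Psi_1-\Psi_2\|_\sigma$.
\begin{enumerate}
\item[(a)] $H(\cdot,r,x)$ is continuous and $1-H(\sigma,r,x)\le Cx/\sqrt h$. The function $H(\sigma,\cdot,\Lambda)$ is Lipschitz, vanishes at $\sigma$, and satisfies $|\partial_rH(\sigma,r,\Lambda)|\le Ch$. Moreover,
\[
\int_r^\sigma(\sigma-\tau)^{-1/2}\,\dd_\tau H(\tau,r,x)\le C\big(h^{-1/2}H(\sigma,r,x)^{9/10}+1\big).
\]
\item[(b)] $|H_1-H_2|(\sigma,r,x)\le C\beta/h$, \ $|H_1-H_2|(\sigma,r,\Lambda)\le C\beta h$, \ and $\int_0^\sigma|H_1-H_2|(\tau,0,x)\,\dd\tau\le C\beta$.
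\item[(c)] If $(\Psi_1-\Psi_2)(\sigma)\ge(\Psi_1-\Psi_2)(r)$, then
\[
(H_2-H_1)(\sigma,r,x)\le C\beta\big(h^{-1/2}H_1(\sigma,r,x)^{4/5}+h\big).
\]
\end{enumerate}
\end{proposition}

By (a), there is $h_0>0$ such that a neuron started from $\Lambda$ survives for a time $h_0$ with probability at least $1/2$. Hence $G^\alpha$ and $R^\alpha$ are bounded by $C$ on $[0,S]$. They are continuous and nondecreasing, they vanish at $0$, and their values up to $\sigma$ depend only on $\Psi|_{[0,\sigma]}$.

\subsection{Dependence of the spike count on the time change}\label{sec:count}

\begin{lemma}\label{lem:renew}
Fix a type and $\Psi\in\cI$. Let $\hat G,\hat R$ be nondecreasing, right-continuous and zero at $0$. Suppose that they satisfy \eqref{eq:renewG} and \eqref{eq:renewR} with additional terms $\xi$ and $\zeta$ on the respective right-hand sides. Then, for $\sigma\le S$,
\[
|\hat G-G-\xi|(\sigma)+\int_0^\sigma|\hat R-R|\le C\int_0^\sigma(|\xi|+|\zeta|).
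\]
\end{lemma}

\begin{proof}
Put $y(\sigma)=\int_0^\sigma|\hat R-R|$. Subtract the equations and integrate by parts. Proposition~\ref{prop:H}(a) gives $|\hat G-G-\xi|\le Cy$. Assumption (B) gives
\[
|\hat R-R|(\sigma)\le|\zeta(\sigma)|+|\hat G-G|(\sigma)+C\int_0^\sigma|\hat G-G| .
\]
Thus $y(\sigma)\le C\int_0^\sigma(|\xi|+|\zeta|+y)$, and Gr\"onwall's lemma concludes.
\end{proof}

\begin{proposition}\label{prop:G}
Let $\Psi_1,\Psi_2\in\cI$, $G_i=G[\Psi_i]$, $0<\sigma\le S$ and $\beta=\|\Psi_1-\Psi_2\|_\sigma$.
\begin{enumerate}
\item[(i)] $|G_1-G_2|(\sigma)\le C\beta/\sigma$.
\item[(ii)] If $\Psi_1=\Psi_2$ on $[0,r]$ for some $r<\sigma$, and $\Psi_1(\sigma)\ge\Psi_2(\sigma)$, then with $h=\sigma-r$,
\[
(G_2-G_1)(\sigma)\le C\beta\Big(h^{-1/2}\big(G_1(\sigma)-G_1(r)\big)^{4/5}+h\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For each type, $(G_1^\alpha,R_1^\alpha)$ solves the equations \eqref{eq:renew} for $\Psi_2$ up to errors $\xi,\zeta$. By (B), $\|\zeta\|_\sigma\le C\beta$. By Proposition~\ref{prop:H}(b), $|\xi(\sigma)|\le C\beta/\sigma$ and $\int_0^\sigma|\xi|\le C\beta$. Lemma~\ref{lem:renew} gives (i), together with
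\begin{equation}\label{eq:DR}
\int_0^\sigma|R_1^\alpha-R_2^\alpha|\le C\beta .
\end{equation}

In case (ii), the two dynamics have the same law $q_r^\alpha$ of active neurons at time $r$. By the Markov property,
\[
G_i^\alpha(\sigma)-G_i^\alpha(r)=\int H_i^\alpha(\sigma,r,x)\,q_r^\alpha(\dd x)+\int_r^\sigma H_i^\alpha(\sigma,\tau,\Lambda^\alpha)\,\dd R_i^\alpha(\tau).
\]
The difference of the two release terms is
\[
\int_r^\sigma(H_2^\alpha-H_1^\alpha)\,\dd R_1^\alpha-\int_r^\sigma\partial_\tau H_2^\alpha\,(R_2^\alpha-R_1^\alpha)\,\dd\tau .
\]
It is at most $C\beta h$ by Proposition~\ref{prop:H}(a),(b) and \eqref{eq:DR}. To the first terms we apply Proposition~\ref{prop:H}(c), followed by Jensen's inequality for the sub-probability measure $q_r^\alpha(\dd x)\pi(\dd\alpha)$. The integral of $H_1^\alpha(\sigma,r,x)$ against this measure is at most $G_1(\sigma)-G_1(r)$, which proves (ii).
\end{proof}

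\subsection{Stability argument}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We proceed in three steps.

\emph{(i) Existence on $[0,S]$.} The restriction of $\cI$ to $[0,S]$ is convex and compact. It is preserved by $\cF_\delta$, because $G[\Psi]$ is nondecreasing and vanishes at $0$. If $\Psi_n\to\Psi$ uniformly, then $G[\Psi_n]\to G[\Psi]$ pointwise by Proposition~\ref{prop:G}(i). The convergence is uniform, since these functions are monotone and the limit is continuous. So $\cF_\delta$ is continuous, and Schauder's theorem gives a fixed point.

\emph{(ii) Stability.} Let $\Psi_1,\Psi_2\in\cI$, and put
\[
e=\max_{i}\|\Psi_i-\cF_\delta[\Psi_i]\|_S,\qquad d(\sigma)=\|\Psi_1-\Psi_2\|_\sigma,
\]
with $d=0$ on $(-\infty,0]$. We claim that for $0<h\le1$ and $\sigma\le S$,
\begin{equation}\label{eq:rec}
d(\sigma)\le4e+Ch^{3/10}d(\sigma)+Ch^{-1}d(\sigma-h),
\end{equation}
where $C\ge1$ does not depend on $h$. We may assume $d(\sigma)>4e+d(\sigma-h)$.

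After exchanging the indices if necessary, $d(\sigma)=(\Psi_1-\Psi_2)(\sigma')$ for some $\sigma'\le\sigma$. Let $\tau\le\sigma'$ attain the supremum in $\cF_\delta[\Psi_1](\sigma')$, and put $r=(\tau-h)_+$. Using $\tau$ as a competitor in $\cF_\delta[\Psi_2](\sigma')$, and $r$ as a competitor in $\cF_\delta[\Psi_1](\sigma')$, we get
\begin{equation}\label{eq:contact}
d(\sigma)\le2e+\frac\lambda\nu(G_2-G_1)(\tau),\qquad G_1(\tau)-G_1(r)\le\frac{\tau-r}\lambda .
\end{equation}
Between $\tau$ and $\sigma'$, the function $\cF_\delta[\Psi_1]$ increases by exactly $\bar\delta(\sigma'-\tau)$, and $\cF_\delta[\Psi_2]$ increases by at least this much. Therefore
\begin{equation}\label{eq:sign}
(\Psi_1-\Psi_2)(\tau)\ge d(\sigma)-4e>d(\sigma-h)\ge|\Psi_1-\Psi_2|(r).
\end{equation}
In particular $\tau>0$.

Let $\Psi_3\in\cI$ be equal to $\Psi_1$ on $[0,r]$ and to $\Psi_2+(\Psi_1-\Psi_2)(r)$ afterwards, and put $G_3=G[\Psi_3]$. By \eqref{eq:sign}, $\Psi_1(\tau)\ge\Psi_3(\tau)$. Also $\|\Psi_1-\Psi_3\|_\tau\le2d(\sigma)$. Proposition~\ref{prop:G}(ii) and the second inequality in \eqref{eq:contact} give
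\[
(G_3-G_1)(\tau)\le Ch^{3/10}d(\sigma).
\]
If $r=0$, then $\Psi_3=\Psi_2$. Otherwise $\tau>h$ and $\|\Psi_2-\Psi_3\|_\tau\le d(\sigma-h)$, so Proposition~\ref{prop:G}(i) gives
\[
(G_2-G_3)(\tau)\le Ch^{-1}d(\sigma-h).
\]
Together with the first inequality in \eqref{eq:contact}, these bounds prove \eqref{eq:rec}.

Fix $h$ with $Ch^{3/10}\le1/2$ and iterate \eqref{eq:rec} at most $\lceil S/h\rceil$ times. This gives $d(S)\le C_Se$. Uniqueness on $[0,S]$ and \eqref{eq:main} follow. By uniqueness, the solutions on different intervals agree, and they define $\Psi^\delta\in\cI$.

\emph{(iii) Global character.} If $\sup_\alpha P^\alpha(0)<1$, then by (B) there is $t_0>0$ with $\sup_\alpha P^\alpha(t_0)<1$. Counting refractory periods longer than $t_0$ gives $G[\Psi](\sigma)\le C(1+\Psi(\sigma))$, with $C$ independent of $\sigma$. A fixed point satisfies $Z\le G$. Hence $\sigma=\nu\Psi^\delta(\sigma)+\lambda Z(\sigma)\le C(1+\Psi^\delta(\sigma))$.
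\end{proof}

\section{Validation of physical solutions as limits}\label{sec:valid}

By \eqref{eq:main}, it suffices to bound the residual of each approximation in the equation $\Psi=\cF_0[\Psi]$. We do this for buffers and delays in Section~\ref{sec:buffer} and for finite networks in Section~\ref{sec:PoC}.

\subsection{Buffered and delayed dynamics}\label{sec:buffer}

\begin{proof}[Proof of Theorem~\ref{th:rates}(i) and (ii)]
For any $\Psi\in\cI$ we have $0\le\cF_\delta[\Psi]-\cF_0[\Psi]\le\bar\delta S$ on $[0,S]$. So the residual of $\Psi^\delta$ is at most $S\delta/\lambda$, which gives the upper bound in (i). The lower bound holds because $(\Psi^\delta)'\ge\bar\delta$.

For (ii), fix $\sigma\le S$. By \eqref{eq:excess}, the residual at $\sigma$ is
\[
e=\min_{\tau\le\sigma}\Big(\Psi(\sigma)-\Psi(\tau)+\frac\lambda\nu(G-Z)(\tau)\Big)\in[0,\Psi(\sigma)].
\]
Therefore
\[
\frac\lambda\nu\int_0^\sigma(G-Z)\,\dd\Psi\ge\int_0^{\Psi(\sigma)}(e-v)_+\,\dd v=\frac{e^2}2,
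\]
and \eqref{eq:main} gives the bound.

Now consider any solution in which spikes are transmitted with delays of law $k$ and mean $\delta$. Write $F$ for its spike count in the original time, with $F=0$ on $(-\infty,0)$. The delivered count is $F*k\le F$, and $\int_0^t(F-F*k)\le\delta F(t)$. So the integral in (ii) is at most $C\delta$.
\end{proof}

\subsection{Finite networks}\label{sec:PoC}

We first estimate the effect of not checking the threshold during kicks. Let $\Psi\in\cI$. Let $\cO$ be a closed set whose complement consists of intervals of length $\lambda/K$ on which $\Psi$ is constant. Let $\tH(\sigma,r,x)$ be the probability that the diffusion of Definition~\ref{def:FP} is nonpositive at some time in $\cO\cap[r,\sigma]$. We may assume that $K$ is large.

\begin{lemma}\label{lem:check}
With $h=\sigma-r$, we have $0\le(H-\tH)(\sigma,r,x)\le CK^{-1/2}\big(h^{-1/2}H(\sigma,r,x)^{9/10}+1\big)$. In particular, $(H-\tH)(\sigma,r,\Lambda)\le CK^{-1/2}$.
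\end{lemma}

\begin{proof}
By the strong Markov property and Proposition~\ref{prop:H}(a), it suffices to prove the following: started from zero at a time $\tau_1$, the diffusion $Y$ escapes detection for a duration $v\le S$ with probability at most $C(Kv)^{-1/2}$.

Let $\tau_n'$ be the first point of $\cO$ in $[\tau_n,\infty)$. If $Y_{\tau_n'}\le0$, put $\tau_{n+1}=\tau_n'$ and stop. Otherwise let $\tau_{n+1}$ be the next zero of $Y$. On $[\tau_n,\tau_n']$, the process runs the generator $L_1/\lambda$ from zero for a time at most $\lambda/K$. So, given the past at $\tau_n$, we stop with probability at least $1/3$, and the positive part of $Y_{\tau_n'}$ has mean at most $CK^{-1/2}$.

It follows that $\tau_{n+1}-\tau_n>v'$ has conditional probability at most $C(Kv')^{-1/2}$. This is trivial for $v'\le2\lambda/K$. Otherwise it follows from the bound on $1-H$ in Proposition~\ref{prop:H}(a). Escaping detection requires that some step $n$ is reached and lasts longer than $v/(2n^2)$. This has probability at most $\sum_n(2/3)^{n-1}Cn(Kv)^{-1/2}$.
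\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rates}(iii)]
Here $H$, $\tH$ and $G$ are the quantities defined above for deterministic paths, evaluated at the random pair $(\Psi_K,\cO_K)$. Constants may depend on the initial law and on $\pi$. Let $n_K$ be the number of spikes in $[0,S]$. The spikes of each neuron are separated by independent positive refractory periods, so $\E n_K^2\le CK^2$.

\emph{(i) Martingales.} An \emph{episode} $j$ is a period of activity of one neuron. It starts at $r_j$, which is $0$ or a release time, and ends with a spike at $T_j$. If $r_j>0$, put $\tH_j(\sigma)=\tH(\sigma,r_j,\Lambda)$. If $r_j=0$, let $\tH_j(\sigma)$ be the average of $\tH(\sigma,0,\cdot)$ under the normalized measure $q_0$. In both cases the data of the neuron's type are used. Define
\[
\cM_j(\sigma)=\frac{\one_{\{T_j>\sigma\}}}{1-\tH_j(\sigma)}\quad(\sigma\ge r_j),\qquad\cM_j(\sigma)=1\quad(\sigma<r_j).
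\]
The denominators are bounded below on $[0,S]$, uniformly in the path. Indeed, $\varphi(y)=(1-4(y-x)^2/x^2)_+^3$ satisfies $L_i\varphi\ge-C(x)\varphi$ for $i=0,1$, so that $1-\tH\ge1-H\ge e^{-C'(x)S}$ for a start from $x$.

Consider the filtration generated by the types, the set of initially active neurons, the release times of the others, and the past spikes with their labels and refractory periods. The voltages are not observed. Given this information, the active neurons are independent, and each has the law of the diffusion driven by the observed path, conditioned on not having spiked. This follows by induction over spike times. Until the next spike, the path $(\Psi_K,\cO_K)$ and the releases are known. Specifying when that spike occurs, and which neurons take part in it, imposes one separate condition on each neuron.

Thus, until the next spike, the $T_j$ behave as independent variables with survival functions proportional to $1-\tH_j$. Two episodes of the same neuron are disjoint in time. It follows that the $\cM_j$ are bounded, pairwise orthogonal martingales, and that $\E(\cM_j(S)-1)^2\le C\,\Pp(r_j\le S)$.

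\emph{(ii) The spike equation.} Fix a type. Let $G_K^\alpha$ and $R_K^\alpha$ be its numbers of spikes and of releases, divided by $K\pi(\alpha)$. The initial episodes of this type share one function $\tH_j$, and
\[
\one_{\{T_j\le\sigma\}}=\tH_j+(1-\tH_j)(1-\cM_j).
\]
By Doob's inequality and the binomial law of the number of these episodes, their contribution to $G_K^\alpha$ is $\int H(\sigma,0,x)\,q_0(\dd x)-b^\alpha(\sigma)$, up to an error whose supremum has mean at most $CK^{-1/2}$. Here
\[
b^\alpha(\sigma)=\int(H-\tH)(\sigma,0,x)\,q_0(\dd x)\ge0 .
\]

For the later episodes, put $H_j=H(\sigma,r_j,\Lambda)$. Then
\[
\one_{\{T_j\le\sigma\}}-H_j=(1-H_j)(1-\cM_j)+(\tH_j-H_j)\cM_j .
\]
By Lemma~\ref{lem:check}, the last terms add up to at most $C(K+n_K)K^{-1/2}$ in absolute value. For fixed $r$, the sum $\cN(\sigma,r)=\sum_{0<r_j\le r}(1-\cM_j(\sigma))$ over episodes of this type is a martingale in $\sigma$, with $\E\|\cN(\cdot,r)\|_S^2\le CK$. Since $1-H_j=1+\int_{r_j}^\sigma\partial_rH(\sigma,r,\Lambda)\,\dd r$,
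\[
\sum_{0<r_j\le\sigma}(1-H_j)(1-\cM_j)=\cN(\sigma,S)+\int_0^\sigma\partial_rH(\sigma,r,\Lambda)\,\cN(\sigma,r)\,\dd r .
\]
The kernel $\partial_rH$ is random but bounded. So the supremum of this expression over $\sigma\le S$ has mean at most $C\sqrt K$. Altogether, $(G_K^\alpha,R_K^\alpha)$ satisfies \eqref{eq:renewG} with an error $\xi-b^\alpha$, where $\E\|\xi\|_S\le CK^{-1/2}$.

\emph{(iii) The release equation.} The error $\zeta$ in \eqref{eq:renewR} has two parts. The first is the sampling error for the initial release times. Its supremum has mean at most $CK^{-1/2}$ by the Dvoretzky--Kiefer--Wolfowitz inequality. The second is $X(\Psi_K(\sigma))/(K\pi(\alpha))$, where
\[
X(t)=\sum_i\big(\one_{\{s_i\le t-t_i\}}-P(t-t_i)\big),\qquad0\le t\le S/\nu .
\]
The sum runs over the successive spikes of this type in $[0,S]$, with original times $t_i$ and refractory periods $s_i$. We extend $P$ by zero to negative arguments, and it remains locally Lipschitz because $P(0)=0$.

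The summands are bounded martingale differences in $i$. Rosenthal's inequality~\cite{HH} gives
\[
\E|X(t)-X(t')|^4\le C\big(K^2|t-t'|^2+K|t-t'|\big).
\]
For $2^{-l}\ge1/K$, the largest increment on the dyadic grid of level $l$ therefore has mean at most $C\sqrt K\,2^{-l/4}$. We sum over levels down to a mesh of order $K^{-1/2}$. Between grid points, monotonicity of the indicators leaves an error of at most $Cn_KK^{-1/2}$. Hence $\E\sup|X|\le C\sqrt K$, and $\E\|\zeta\|_S\le CK^{-1/2}$.

\emph{(iv) The residual.} Put $b=\sum_\alpha\pi(\alpha)b^\alpha$. By Lemma~\ref{lem:check} and Jensen's inequality,
\begin{equation}\label{eq:bias}
0\le b(\tau)\le CK^{-1/2}\big(\tau^{-1/2}G(\tau)^{9/10}+1\big).
\end{equation}
In particular $\int_0^Sb\le CK^{-1/2}$. Lemma~\ref{lem:renew} now provides a random variable $\eta\ge K^{-1/2}$, with $\E\eta\le CK^{-1/2}$, such that $\|G_K-G+b\|_S\le\eta$. Since $b\ge0$, \eqref{eq:PsiK} gives $\cF_0[\Psi_K]\le\Psi_K+C\eta$.

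For the reverse bound, only times $\tau$ with $\lambda G_K(\tau)\le\tau$ matter in \eqref{eq:PsiK}. If $\tau\le\eta$, then $\tau-\lambda G_K(\tau)\le\eta$. If $\tau>\eta$, then $K^{-1/2}\le\tau$, and \eqref{eq:bias} gives
\[
G(\tau)\le C\tau+C\tau^{1/2}G(\tau)^{9/10}.
\]
By Young's inequality, $G(\tau)\le C\tau$, and hence $b(\tau)\le CK^{-1/2}$. So $\tau-\lambda G_K(\tau)\le\tau-\lambda G(\tau)+C\eta$. We conclude that $\|\Psi_K-\cF_0[\Psi_K]\|_S\le C\eta$. It remains to apply \eqref{eq:main} to each realization of $\Psi_K$.
\end{proof}

\section{Complementary result: failure of uniqueness}\label{sec:comp}

We construct data for which blowups accumulate at time zero. A small batch of neurons is due for release near each blowup. An early release of one batch slightly advances the next blowup, which then occurs before the next batch is released. There are two ways to alternate between early and late.

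\begin{proof}[Proof of Theorem~\ref{th:nonuniq}]
The time-changed generator is $\frac12\partial_x^2-\partial_x$ for every $\Psi$. Let $H(\sigma,x)$ be its first-passage distribution function. Put $H(\sigma)=H(\sigma,1)$, extended by zero to $\sigma\le0$. On $[0,\epsilon/2]$ we have $\Psi<\epsilon$, so the refractory law plays no role. The equation reads
\begin{equation}\label{eq:ex}
\Psi(\sigma)=\sup_{\tau\le\sigma}\Big(\Xi(\tau)-\int_0^\tau H(\tau-r)\,\dd R_0(\Psi(r))\Big),\qquad\Xi(\tau)=\tau-\int H(\tau,x)\,q_0(\dd x).
\end{equation}

\emph{(i) The active neurons.} Let $x_j=\gamma^j$ and $q_0=\sum_{j\ge1}4x_j^2\delta_{x_j}$. We take $\gamma>0$ small, so that in particular $q_0$ has mass less than $1/2$ and $x_1^2<\epsilon/2$.

Since $H(x^2,x)>1/4$, we have $\Xi(x_j^2)<0$. Since $H(\sigma,x)\le C\sigma^2/x^4$ for $x\le1$, at $\sigma=x_jx_{j+1}$ we have
\[
\sigma-\Xi(\sigma)\le\sum_{k>j}4x_k^2+C\sigma^2\sum_{k\le j}x_k^{-2}\le C\gamma\sigma .
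\]
So $\Xi(x_jx_{j+1})>x_{j+1}^2$ for small $\gamma$. Let $y_j$ be the maximum of $\Xi$ on $[0,x_j^2]$, and let $s_j$ be its first maximizer. Since $\Xi(\sigma)\le\sigma$, we have $x_{j+1}^2<s_j<x_j^2$ and $y_{j+1}<y_j$. The function $\Xi$ is analytic and nonconstant on $(0,\infty)$. Hence there are $l_j\in(s_j,x_j^2)$ and $c_j,k_j>0$ such that
\begin{equation}\label{eq:peak}
\Xi(\sigma)\le y_j-c_j|\sigma-s_j|^{k_j}\qquad(0\le\sigma\le l_j).
\end{equation}

\emph{(ii) The inactive neurons.} Put $h_j^+=H(s_j-s_{j+1})$, $h_j^-=H(s_j-l_{j+1})$ and $\Delta_j=h_j^+-h_j^->0$. Let $w_1=1/4$. Choose $w_{j+1}\le w_j/2$ successively so small that, with $\omega_j=(2w_{j+1}/c_j)^{1/k_j}$,
\begin{gather*}
2w_{j+1}<y_j-y_{j+1},\qquad H(s_j-\omega_j-s_{j+1})\ge h_j^+-\Delta_j/4,\\
H(\omega_j)+\sum_{k\ge j+2}w_k\le w_{j+1}\Delta_j/4 .
\end{gather*}
This is possible because $H$ vanishes to infinite order at $0$. Put
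\[
t_j=y_j-w_{j+1}\frac{h_j^++h_j^-}2,\qquad I_j=\big[t_j,\;t_j+w_{j+1}\Delta_j/4\big]\subset(y_{j+1},y_j).
\]
Let $\dd R_0$ spread a mass $w_j$, called batch $j$, uniformly on $I_j$. Let it spread the remaining mass uniformly on $(\epsilon/2,\epsilon)$.

\emph{(iii) Alternation.} Let $R_0^N$ be obtained by moving the batches $j>N$ to $(\epsilon/2,\epsilon)$. It is Lipschitz, so Theorem~\ref{th:main} gives a solution $\Psi_N$ of \eqref{eq:ex} with $R_0^N$ in place of $R_0$. Call batch $j\le N$ \emph{early} if $\Psi_N(s_j)\ge\max I_j$, and \emph{late} if $\Psi_N(l_j)\le t_j$.

Suppose that $j<N$ and batch $j+1$ is early. Let $\tau\le l_j$. If $|\tau-s_j|\le\omega_j$, the expression under the supremum in \eqref{eq:ex} is at most $y_j-w_{j+1}(h_j^+-\Delta_j/4)<t_j$. Otherwise it is at most $y_j-2w_{j+1}<t_j$, by \eqref{eq:peak}. So batch $j$ is late.

Suppose next that batch $j+1$ is late, or that $j=N$. Assume for contradiction that $\Psi_N(s_j)<\max I_j$. Then no batch $k<j$ has begun its release by time $s_j$. By \eqref{eq:peak}, no part of batch $j$ is released before $s_j-\omega_j$. Batch $j+1$ contributes at most $w_{j+1}h_j^-$ to the integral in \eqref{eq:ex} at $\tau=s_j$. Hence
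\[
\Psi_N(s_j)\ge y_j-w_{j+1}h_j^--H(\omega_j)-\sum_{k\ge j+2}w_k\ge\max I_j,
\]
a contradiction. So batch $j$ is early.

\emph{(iv) Two limits.} By downward induction from $j=N$, batch $2$ is early for even $N\ge2$ and late for odd $N\ge3$. Extract uniformly convergent subsequences of $(\Psi_N)$ along even and along odd $N$. The functions $R_0^N$ converge uniformly to the continuous function $R_0$, and the integral in \eqref{eq:ex} equals $\int_0^\tau H'(\tau-r)R_0(\Psi(r))\,\dd r$. So both limits solve \eqref{eq:ex}. At $s_2$, one limit is at least $\max I_2$ and the other is at most $t_2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

It remains to prove Proposition~\ref{prop:H}. We work with a single type in its own clock in Sections~\ref{sec:norm}--\ref{sec:comm}, and return to the common clock in Section~\ref{sec:return}.

\subsection{Normalization and local estimates}\label{sec:norm}

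Put $\hat L_j=L_j/a_j(0)$. A \emph{control} is a measurable function $\theta$ of time with values in $[0,1]$. It defines the generator
\[
\cL=\theta(\tau)\hat L_0+(1-\theta(\tau))\hat L_1=\tfrac12a(\tau,y)\partial_y^2+b(\tau,y)\partial_y .
\]
By (A), uniformly in $\theta$, we have $a(\tau,0)=1$, $a\ge c$ and $|\partial_y^ka|\le C_ka$. The functions $\sqrt a$ and $b$ are Lipschitz in $y$, with linear growth. We continue them as constants on $y<0$. Let $Y$ be the diffusion, $T$ its hitting time of zero, and $H_\theta(s,x)=\Pp_x(T\le s)$. Horizons $s$ range over a fixed bounded interval.

If $\theta_n\to\theta$ in $L^1$, the diffusions driven by a common Brownian motion converge locally uniformly in probability. Their hitting times converge too, because $Y$ takes negative values immediately after $T$. We may therefore assume that $\theta$ is smooth, provided our constants do not depend on $\theta$. The forward and backward equations then have solutions that are smooth up to $y=0$, away from the initial and terminal times. The bound \eqref{eq:flux} below shows that $T$ has no atom for any control, so the resulting estimates on $H_\theta$ pass to the limit.

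We use two classical local estimates. Neither involves any regularity of the coefficients in time. Here $v$ is a smooth function.

\smallskip
\noindent\textbf{(I)} Suppose $\partial_\tau v+\frac12a\partial_y^2v+b\partial_yv=g$ on $[0,1]\times[-1,1]$, where $a\ge c$ and $a,b$ are bounded together with their $y$-derivatives of order at most $4$. Then
\[
\max_{k\le3}|\partial_y^kv(0,0)|\le C\big(\sup|v|+\max_{k\le4}\sup|\partial_y^kg|\big).
\]
This follows from the interior estimates of~\cite{Brandt}, or by differentiating in $y$ and applying the energy inequality.

\smallskip
\noindent\textbf{(II)} There is $\kappa_0>0$ with the following property. Suppose that $v(\cdot,0)=0$ and that
\[
|\partial_\tau v+\tfrac12\partial_y^2v|\le\kappa_0|\partial_y^2v|+|\partial_yv|+|v|\quad\text{on }[0,1]^2 .
\]
Then, on $[0,\frac12]^2$, the supremum of $|\partial_yv|$ and the $\frac12$-H\"older seminorm of $\partial_yv$ for the parabolic distance are at most $C\iint_{[0,1]^2}|v|$. This is the local $W^{2,1}_7$ estimate for the heat operator, applied to the odd extension of $v$ and followed by Sobolev embedding~\cite[Ch.~VII]{Lieb}. The right-hand side of the inequality is absorbed by interpolation.

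\smallskip
Since $a(\tau,0)=1$, estimate (II) applies to our equations after parabolic rescaling from any small enough boundary cylinder. Below, $r_0<1$ is a small constant chosen for this purpose.

\subsection{First-passage and density bounds}

Define
\[
M(s,x)=\sup_\theta\ \sup_{x'>0,\ x'\ge x-\sqrt s}\Pp_{x'}\Big(\min_{[0,s]}Y\le\sqrt s\Big).
\]
This quantity does not depend on the control. It dominates every $H_\theta(s,x)$, and it equals $1$ for $x\le\sqrt s$.

\begin{lemma}\label{lem:M}
For every $N$ and every control $\theta$,
\begin{align}
M(s,x)&\le C_Ns^N(1+x)^{-N}\qquad\text{if }x\ge s^{1/4},\label{eq:far}\\
M(s,x)&\le CH_\theta(s,x)^{9/10}+C_Ns^N\qquad\text{for all }x>0 .\label{eq:MH}
\end{align}
\end{lemma}

\begin{proof}
Before $T$, the process $\log(1+Y)$ has bounded drift and diffusion coefficients. If $s$ is small and $x\ge s^{1/4}$, or if $x$ is large, its martingale part must decrease by $c\log(1+x)$ for the event defining $M$ to occur. Hence $M\le\exp(-c\log^2(1+x)/s)$, which gives \eqref{eq:far}. The remaining cases of \eqref{eq:far} are trivial.

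For \eqref{eq:MH}, we may now assume that $s$ is small and $x\le s^{1/4}$. On $[0,2s^{1/4}]$ we have $|a-1|\le Cs^{1/4}$ and $|b|\le C$. From a point below $s^{1/4}$, the probability of leaving this interval through its upper end by time $s$ is at most $e^{-c/\sqrt s}$. Until the exit time, write the martingale part of $Y$ as a time-changed Brownian motion. Its clock runs at rate $1+O(s^{1/4})$, and the drift contributes $O(s)$. The reflection principle gives
\[
M(s,x)\le Ce^{-0.48x^2/s}+e^{-c/\sqrt s},\qquad H_\theta(s,x)\ge ce^{-0.52x^2/s}-e^{-c/\sqrt s}.
\]
Since $0.9\times0.52<0.48$, this proves \eqref{eq:MH}.
\end{proof}

\begin{lemma}\label{lem:dens}
For $0<\tau\le s$ and $0<y\le\sqrt s$, with $M=M(s,x)$,
\begin{equation}\label{eq:flux}
\Pp_x(Y_\tau\le y,\ \tau<T)\le CM\min(1,y^2/\tau),\qquad\partial_\tau H_\theta(\tau,x)\le CM/\tau .
\end{equation}
Consequently,
\begin{equation}\label{eq:flux2}
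H_\theta(s,x)-H_\theta(\tau,x)\le CM\,\frac{s-\tau}s,\qquad\int_0^s(s-\tau)^{-1/2}\,\dd_\tau H_\theta(\tau,x)\le\frac{CM}{\sqrt s}.
\end{equation}
\end{lemma}

\begin{proof}
The density $q$ of the killed process solves the forward equation and vanishes at $y=0$. Put $r=r_0\sqrt\tau$. The integral of $q$ over $[\tau-r^2,\tau]\times[0,r]$ is at most $r^2M$. Estimate (II), with time reversed, gives $|\partial_yq(\tau,\cdot)|\le CM/\tau$ on $[0,r/2]$. This proves the first bound for $y\le r/2$. For all $y\le\sqrt s$ the probability is at most $M$, which covers the other cases. The second bound follows from $\partial_\tau H_\theta=\frac12\partial_yq(\tau,0)$. For \eqref{eq:flux2}, use \eqref{eq:flux} on $[s/2,s]$ and $H_\theta\le M$ on $[0,s/2]$.
\end{proof}

\begin{lemma}\label{lem:der}
Let $u(\tau,y)=\Pp(T\le s\mid Y_\tau=y)$ and $\varrho=\sqrt{s-\tau}$. Then
\begin{align}
&|\partial_yu|\le C/\varrho,\qquad|\partial_y^2u|+y|\partial_y^3u|\le C\varrho^{-3/2}y^{-1/2}&&(y\le\varrho),\label{eq:near}\\
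&|\partial_y^ku|\le C\varrho^{-k}(1+y)^kM(\varrho^2,y),\quad k=1,2,3&&(y\ge r_0\varrho/4).\label{eq:away}
\end{align}
\end{lemma}

\begin{proof}
Extended by zero after time $s$, the function $u$ solves $\partial_\tau u+\cL u=0$ in $y>0$.

Fix $(\tau,y)$ with $y\ge r_0\varrho/4$, and put $r=r_0\varrho/(8(1+y))$. For $\tau'\ge\tau$ and $|y'-y|\le r$, we have $u(\tau',y')\le M(\varrho^2,y)$. Use $\int_\tau^{\tau'}a(\cdot,y)$ as a new time variable. The coefficients become $a(\tau',y')/a(\tau',y)$ and $b(\tau',y')/a(\tau',y)$. After rescaling by $r$, they satisfy the hypotheses of (I) uniformly. This gives \eqref{eq:away}, and also \eqref{eq:near} for $r_0\varrho/4\le y\le\varrho$.

Now let $y\le r_0\varrho/4$. Apply (II) to $1-u$ on the boundary cylinder of radius $r_0\varrho$. On the half-size cylinder, $|\partial_yu|\le C/\varrho$, and $\partial_yu$ has $\frac12$-H\"older seminorm at most $C\varrho^{-3/2}$. Put $\ell=\partial_yu(\tau,0)$ and $v(\tau',y')=u(\tau',y')-1-\ell y'$. On $[\tau,\tau+y^2/4]\times[y/2,3y/2]$ we then have
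\[
|v|\le C(y/\varrho)^{3/2},\qquad\partial_\tau v+\cL v=-\ell b .
\]
Estimate (I) gives $|\partial_y^ku(\tau,y)|\le Cy^{-k}\big((y/\varrho)^{3/2}+y^2/\varrho\big)$ for $k=2,3$. This implies \eqref{eq:near}, since $y$ and $\varrho$ are bounded.
\end{proof}

\subsection{The commutator estimate}\label{sec:comm}

\begin{proposition}\label{prop:key}
Let $\theta_1,\theta_2$ be controls, and put $\beta=\sup_{\tau\le s}|\int_0^\tau(\theta_2-\theta_1)|$. Then
\[
|H_{\theta_2}(s,x)-H_{\theta_1}(s,x)|\le C\beta\big(s^{-1/2}H_{\theta_1}(s,x)^{4/5}+s\big).
\]
\end{proposition}

\begin{proof}
Put $A=\hat L_0-\hat L_1$ and $B=\hat L_1A-A\hat L_1$. The second-order coefficient of $A$ vanishes at $y=0$. The operator $B$ has order three and no zeroth-order term. Both have coefficients of polynomial growth. For every control, $\cL=\hat L_1+\theta A$, so $\cL A-A\cL=B$.

\emph{(i) Pointwise bounds.} For any control, with $u$ and $\varrho$ as in Lemma~\ref{lem:der},
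\begin{align}
|Au|&\le C\varrho^{-3/2}u^{9/10}+C\varrho,\qquad|Au(\tau,0)|\le C/\varrho,\label{eq:A}\\
|Bu|&\le C\varrho^{-3}u^{9/10}+C(\varrho y)^{-3/2}\one_{\{y\le\varrho\}}+C .\label{eq:B}
\end{align}
Indeed, for $y\le\varrho$, \eqref{eq:near} gives $|Au|\le C/\varrho$ and $|Bu|\le C(\varrho y)^{-3/2}$, and there $M(\varrho^2,y)=1$. For $\varrho\le y\le\sqrt\varrho$, \eqref{eq:away} gives
\[
|Au|\le C(y\varrho^{-2}+\varrho^{-1})M(\varrho^2,y)\le C\varrho^{-3/2}M(\varrho^2,y),\qquad|Bu|\le C\varrho^{-3}M(\varrho^2,y).
\]
In both ranges, \eqref{eq:MH} bounds $M(\varrho^2,y)$ by $Cu^{9/10}+C_N\varrho^{2N}$. For the remaining $y$, use \eqref{eq:away} and \eqref{eq:far}.

\emph{(ii) Differentiation.} For $z\in[0,1]$, let $\theta^z=\theta_1+z(\theta_2-\theta_1)$. Write $u^z$ and $\E^z$ for the corresponding function and expectation. It\^o's formula for $u^z$ under $\E^{z'}$ gives
\[
H_{\theta^{z'}}(s,x)-H_{\theta^z}(s,x)=(z'-z)\int_0^s(\theta_2-\theta_1)(\tau)\,\E^{z'}_x\big[Au^z(\tau,Y_\tau);\tau<T\big]\,\dd\tau .
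\]
By \eqref{eq:A}, the integrand is at most $C(s-\tau)^{-3/4}$, so we may let $z'\to z$. This yields
\begin{equation}\label{eq:dz}
\partial_zH_{\theta^z}(s,x)=\int_0^s(\theta_2-\theta_1)\,m\,\dd\tau,\qquad m(\tau)=\E^z_x\big[Au^z(\tau,Y_\tau);\tau<T\big].
\end{equation}

\emph{(iii) Variation of $m$.} Drop the index $z$, and write $H(\tau)=H_{\theta^z}(\tau,x)$ and $M=M(s,x)$. By the Markov property, $\E[u(\tau,Y_\tau);\tau<T]=H(s)-H(\tau)$. Jensen's inequality and \eqref{eq:flux2} give
\begin{equation}\label{eq:jensen}
\E\big[u(\tau,Y_\tau)^{9/10};\tau<T\big]\le C(M\varrho^2/s)^{9/10}.
\end{equation}
With \eqref{eq:A}, this shows that $m(\tau)\to0$ as $\tau\uparrow s$.

Since $(\partial_\tau+\cL)Au=Bu$, It\^o's formula for $Au$ gives
\[
m'(\tau)=\E\big[Bu(\tau,Y_\tau);\tau<T\big]-Au(\tau,0)\,H'(\tau).
\]
By \eqref{eq:A} and \eqref{eq:flux2}, the boundary term contributes at most $CM/\sqrt s$ to $\int_0^s|m'|$. By \eqref{eq:jensen}, the first term of \eqref{eq:B} contributes at most
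\[
C(M/s)^{9/10}\int_0^s(s-\tau)^{-3/5}\,\dd\tau\le CM^{9/10}s^{-1/2}.
\]
For the second term of \eqref{eq:B}, the first bound in \eqref{eq:flux} gives
\[
\E\big[Y_\tau^{-3/2};\ Y_\tau\le\varrho,\ \tau<T\big]\le CM\min\big(\tau^{-3/4},\ \varrho^{1/2}/\tau\big).
\]
We use the first bound on $[0,s/2]$ and the second on $[s/2,s]$. After multiplication by $\varrho^{-3/2}$, each part integrates to at most $CM/\sqrt s$. The last term of \eqref{eq:B} contributes $Cs$. Therefore
\[
\int_0^s|m'|\le C\big(s^{-1/2}M^{9/10}+s\big).
\]

\emph{(iv) Conclusion.} Integrate by parts in \eqref{eq:dz}. The boundary terms vanish, because the primitive of $\theta_2-\theta_1$ is zero at $0$ and $m(s^-)=0$. Hence
\[
|\partial_zH_{\theta^z}(s,x)|\le C\beta\big(s^{-1/2}M^{9/10}+s\big).
\]
The right-hand side does not depend on $z$. We conclude by applying \eqref{eq:MH} with the control $\theta_1$, since $(9/10)^2>4/5$.
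\end{proof}

\subsection{Return to the common clock}\label{sec:return}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
The clock of the given type is
\[
\chi(\sigma)=a_0(0)\Psi(\sigma)+a_1(0)Z(\sigma)=\frac{a_1(0)}\lambda\,\sigma+\kappa\Psi(\sigma),\qquad\kappa=a_0(0)-\frac\nu\lambda\,a_1(0).
\]
By \eqref{eq:clock}, $\kappa\ge0$, and by (A), $c\le\chi'\le C$. In the time variable $\chi-\chi(r)$, the generator is $\cL$ with the control $\theta=a_0(0)\Psi'/\chi'$. Thus $H(\sigma,r,x)=H_\theta(s,x)$, where $s=\chi(\sigma)-\chi(r)$ is comparable to $h$.

(a) Continuity follows from \eqref{eq:flux}, and the bound on $1-H$ from \eqref{eq:near}. The integral bound follows from \eqref{eq:flux2} and \eqref{eq:MH}. Finally, $\partial_\tau u=-\cL u$. At $y=\Lambda$, this is at most $C\varrho^2$ in absolute value, by Lemma~\ref{lem:der} and \eqref{eq:far}. This gives the bound on $\partial_rH$.

For (b) and (c), attach the index $i$ to the objects built from $\Psi_i$, and put $s_*=\min(s_1,s_2)$. We have
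\begin{equation}\label{eq:s12}
s_1-s_2=\kappa\big((\Psi_1-\Psi_2)(\sigma)-(\Psi_1-\Psi_2)(r)\big).
\end{equation}
The primitive of $\theta_i$ is $1$-Lipschitz, and it takes the value $a_0(0)(\Psi_i(\tau)-\Psi_i(r))$ at the point $\chi_i(\tau)-\chi_i(r)$. Since $\|\chi_1-\chi_2\|_\sigma\le C\beta$, the two primitives differ by at most $C\beta$ on $[0,s_*]$. Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:star}
|H_{\theta_1}(s_*,x)-H_{\theta_2}(s_*,x)|\le C\beta\big(h^{-1/2}H_1(\sigma,r,x)^{4/5}+h\big).
\end{equation}

(c) Under the hypothesis of (c), \eqref{eq:s12} gives $s_*=s_2\le s_1$. Thus $H_2(\sigma,r,x)=H_{\theta_2}(s_*,x)$ and $H_{\theta_1}(s_*,x)\le H_1(\sigma,r,x)$. So (c) follows from \eqref{eq:star}.

(b) In general, we must add to \eqref{eq:star} the terms $D_i=H_{\theta_i}(s_i,x)-H_{\theta_i}(s_*,x)$. By \eqref{eq:flux} and \eqref{eq:s12}, $D_i\le C\beta M(s_i,x)/h$. This gives the first bound in (b). It also gives the second, because $H_1(\sigma,r,\Lambda)$ and $M(s_i,\Lambda)$ are $O(h^N)$ for every $N$, by \eqref{eq:far}.

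For the third bound, take $r=0$ and replace $\sigma$ by $\tau\le\sigma$. Since $\chi_i'\ge c$,
\[
D_i\le H_i(\tau,0,x)-H_i\big((\tau-C\beta)_+,0,x\big).
\]
The integral of the right-hand side over $\tau\in[0,\sigma]$ is at most $C\beta$. So is the integral of the right-hand side of \eqref{eq:star}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brandt} A.~Brandt. Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle. \emph{Israel J. Math.} 7 (1969), 254--262.

\bibitem{CCP} M.~J.~C\'aceres, J.~A.~Carrillo and B.~Perthame. Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states. \emph{J. Math. Neurosci.} 1 (2011), Art.~7.

\bibitem{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125 (2015), 2451--2492.

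\bibitem{DPSZ} X.~Dou, B.~Perthame, D.~Salort and Z.~Zhou. Noisy integrate-and-fire equation: continuation after blow-up. arXiv:2409.14749.

\bibitem{DTXZ} X.~Dou, L.~Tao, Z.~Xue and Z.~Zhou. Resolving the blow-up: a time-dilated numerical framework for multiple firing events in mean-field neuronal networks. arXiv:2603.18475.

\bibitem{DZ} X.~Dou and Z.~Zhou. Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness. arXiv:2206.06972.

\bibitem{HH} P.~Hall and C.~C.~Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{HPRRS} B.~Hambly, A.~Petronilia, C.~Reisinger, S.~Rigger and A.~S{\o}jmark. Contagious McKean--Vlasov problems with common noise: from smooth to singular feedback through hitting times. arXiv:2307.10800.

\bibitem{Lieb} G.~M.~Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

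\bibitem{PT} N.~Papadopoulos and T.~Taillefumier. Physical blowups via buffered time change in a mean-field neural network. arXiv:2508.15961.

\bibitem{ST} L.~Sadun and T.~Taillefumier. Global solutions with infinitely many blowups in a mean-field neural network. arXiv:2205.08035.

\bibitem{Sly} A.~Sly. On one-dimensional multi-particle diffusion limited aggregation. In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}. Birkh\"auser, 2021.

\bibitem{TW} T.~Taillefumier and P.~Whitman. Characterization of blowups via time change in a mean-field neural network. arXiv:2205.07155.

\end{thebibliography}

\end{document}
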